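# Virtual posets and Birkhoff's arithmetic: reconstruction from every term

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $t(x)$ be any term built from one variable by sums, products and powers. We prove that $t(A)\cong t(B)$ implies $A\cong B$ for all finite nonempty posets $A$ and $B$. This solves the generalized $A^A$ problem. Even for terms built from powers alone, the result was known only up to twelve occurrences of the variable and for special families. The proof works in the ring of formal differences of posets. Using the same ring, we describe all solutions of $A^C\cong B^D$, and we prove that finite posets satisfy exactly the same identities in $1$, sum, product and power as the positive integers.

## 1. Introduction

Posets are finite and, unless stated otherwise, nonempty. Birkhoff's arithmetic [3] has three operations: the disjoint sum $X+Y$, the direct product $XY$, and the power $X^Y$. The power is the set of order-preserving maps $Y\to X$, ordered pointwise. A positive integer $n$ is identified with the $n$-element antichain. We write $h(X)$ for the height of $X$ and $c(X)$ for its number of connected components.

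### Reconstruction

Duffus [5] asked whether $A^A\cong B^B$ implies $A\cong B$. Duffus and Wille [6] had proved this when both posets are connected, and Farley [7] proved it when one is. Farley and Grätzer [9] proved it in general, and Grätzer [10] gave two short proofs.

The generalized $A^A$ problem [9, 11] asks the same question for an arbitrary term built from one variable by exponentiation. The best previous results are these.

- Farley and Grätzer [9] treat a recursive family of terms that includes all left-associated and right-associated towers.
- Grätzer's monograph [11] treats all such terms with at most twelve occurrences of the variable, by an analysis that covers 4,766 normal forms at the last stage. It also treats two further infinite families, and all such terms when the components of $A$ are contractible.

We remove all these restrictions and also allow sums and products.

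**Theorem 1.** *Let $t(x)$ be a term built from the variable $x$ and the constant $1$ by sums, products and powers. Suppose that $x$ occurs in $t$ and in the base of every power in $t$. Then, for all posets $A$ and $B$,*
$$t(A)\cong t(B)\quad\Longrightarrow\quad A\cong B.$$
*In particular, this holds for every term built from $x$ alone.*

A condition on bases is needed, since $2^A$ depends only on $c(A)$. Example 6.2 gives a less obvious failure.

### The equation $A^C\cong B^D$

A *refinement* of $A^C\cong B^D$ consists of $F,X,Y,Z$ such that
$$A\cong F^X,\qquad B\cong F^Y,\qquad C\cong YZ,\qquad D\cong XZ. \tag{1}$$
Jónsson and McKenzie [13, Problem 12.1] asked whether refinements exist under various hypotheses. McKenzie [15, 16] proved that exponents cancel and determined the structure of a modified power operation. Using his work, Farley [8] obtained a refinement when $C$, $D$ and $A^C$ are connected.

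A *virtual poset* is a formal difference of posets. It can be raised to any poset exponent (Section 2).

**Theorem 2.** *There is a set $\Pi$ of virtual posets with the following properties.*

*(a) Every nonzero virtual poset $A$ has a unique expression*
$$A=n(A)\prod_{\pi\in\Pi}\pi^{\,e_\pi(A)},$$
*where $n(A)$ is a nonzero integer and the $e_\pi(A)$ are possibly empty posets, all but finitely many of them empty.*

*(b) For posets $A,B,C,D$, we have $A^C\cong B^D$ if and only if $n(A)^{c(C)}=n(B)^{c(D)}$ and $e_\pi(A)\,C\cong e_\pi(B)\,D$ for all $\pi\in\Pi$.*

*(c) If $C$ and $D$ are connected, then $A^C\cong B^D$ if and only if (1) holds for some virtual poset $F$ and connected posets $X,Y,Z$.*

The word "virtual" cannot be omitted from (c), even when all of $A,B,C,D$ are connected. Example 6.1 shows this with posets of $32$, $44$, $5$ and $4$ elements.

### Identities

Posets satisfy Tarski's high school identities. Wilkie [17] showed that these do not imply all identities of the positive integers; see the survey [4]. Asatryan [1] proved that finite posets satisfy Wilkie's identity. He also proved that they satisfy every identity of the positive integers provided each variable is assigned a poset with an isolated point. We remove that proviso.

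**Theorem 3.** *An identity in any number of variables, in the language of $1$, sum, product and power, holds up to isomorphism for all posets if and only if it holds for all positive integers.*

By Macintyre's decidability theorem for the positive integers [14], the equational theory of Birkhoff's arithmetic of finite posets is therefore decidable.

### Method

The proofs in [9, 10, 11] use a logarithm that lowers height, and we keep that idea. Those logarithms are read off from intervals of maximum height, so in a sum they see only the summands of greatest height. Which summands these are can depend on the input. This causes the case analysis in [11].

We deduce from McKenzie's structure theorem that the virtual posets form a polynomial ring in which connected exponents merely rename the variables. We then construct a derivation that brings exponents down and retains every summand. Its logarithmic derivative plays the role of Grätzer's average in [10]. Each application lowers the depth of a term by one, in the same way for all inputs.

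Theorems 1 and 2 use the theorems of Hashimoto and McKenzie stated in Section 2. Theorem 3 uses instead the theorems of Ax and Macintyre stated in Section 7.

## 2. The ring of virtual posets

We identify isomorphic posets. Let $\mathcal P$ be the commutative monoid of connected posets under direct product, and put $R=\mathbb Z[\mathcal P]$. The elements of $R$ are the *virtual posets*. A poset is identified with the sum of its components. Let $R_+$ be the set of elements with nonnegative coefficients. It consists of the posets together with the empty poset $0$.

For connected $Q$ we have $(X+Y)^Q=X^Q+Y^Q$, $(XY)^Q=X^QY^Q$ and $1^Q=1$. Hence $X\mapsto X^Q$ extends to a ring endomorphism $\psi_Q$ of $R$, and $\psi_P\psi_Q=\psi_{PQ}$. For $X\in R$ and $Y=Q_1+\dots+Q_m\in R_+$, with each $Q_i$ connected, define
$$X^Y=\psi_{Q_1}(X)\cdots\psi_{Q_m}(X).$$
This agrees with the usual power when $X$ is a poset, and it satisfies
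$$(XX')^Y=X^YX'^{\,Y},\qquad X^{Y+Z}=X^YX^Z,\qquad (X^Y)^Z=X^{YZ},\qquad X^0=1. \tag{2}$$
The same definitions apply in $R_{\mathbb R}=\mathbb R[\mathcal P]$.

Call a connected poset *indecomposable* if it has more than one element and is not a product of two smaller posets. For connected $E$ and $P$, let $\mathcal C(E^P)$ be the component of $E^P$ containing the constant maps. We use two known theorems.

**(H)** (Hashimoto [12].) *The monoid $\mathcal P$ is the free commutative monoid on the indecomposable posets.*

**(M)** (McKenzie [15, 16].) *There is a set $\mathcal E$ of indecomposable posets such that $(E,P)\mapsto\mathcal C(E^P)$ is a bijection from $\mathcal E\times\mathcal P$ onto the set of all indecomposable posets.*

For this form of (M), see also Lemma 7 of the arXiv version of [7], or the normal form lemma in [9, Section 2].

The next lemma is well known; compare [10, Section 2].

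**Lemma 2.1.** *For connected $E$ and $P$, the component $\mathcal C(E^P)$ has height $|P|h(E)$. Every other component of $E^P$ has smaller height.*

*Proof.* Along a chain of maps, each value increases at most $h(E)$ times, so the chain has length at most $|P|h(E)$. If equality holds, each value runs through a longest chain of $E$. The least map of the chain then takes only minimal values, so it is constant because $P$ is connected.

To attain the bound, take a longest chain $e_0<\dots<e_k$ in $E$. Pass from the constant map $e_{j-1}$ to the constant map $e_j$ by changing one value at a time, in the reverse order of a linear extension of $P$. ∎

For $X\in R_{\mathbb R}$, let $h(X)$ be the greatest height of a member of $\mathcal P$ with nonzero coefficient in $X$. Put $h(0)=-\infty$. By (H), $R_{\mathbb R}$ is a polynomial ring on the indecomposable posets. Heights add under direct products, so $h$ is a weighted degree on this ring. In particular,
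$$h(XX')=h(X)+h(X'),\qquad h(X\pm X')\le\max\{h(X),h(X')\}.$$

For $E\in\mathcal E$ and $P\in\mathcal P$, let $z_{E,P}$ denote the full power $E^P$, regarded as an element of $R$.

**Proposition 2.2.** *The elements $z_{E,P}$ are algebraically independent and generate $R$. They satisfy $\psi_Q(z_{E,P})=z_{E,PQ}$. If $z_{E,P}$ occurs in $X\in R_{\mathbb R}$, then $h(P)<h(X)$.*

*Proof.* By (H) and (M), $R$ is the polynomial ring on the elements $\mathcal C(E^P)$. Let $\theta$ be the endomorphism sending $\mathcal C(E^P)$ to $z_{E,P}$. Lemma 2.1 gives $h(\theta X-X)<h(X)$ for every $X\ne0$. Thus $\theta$ preserves height and is injective. It is surjective by induction on height. The same holds over $\mathbb R$.

The formula for $\psi_Q$ is the law $(E^P)^Q=E^{PQ}$. Finally, if $z_{E,P}$ occurs in $X$, then $\mathcal C(E^P)$ occurs in $\theta^{-1}X$. Therefore
$$h(X)=h(\theta^{-1}X)\ge |P|h(E)\ge|P|>h(P).\qquad∎$$

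In Sections 3–6, "variables" and "monomials" of $R_{\mathbb R}$ refer to the $z_{E,P}$. Each $\psi_Q$ is an injective renaming of these variables, so it extends to the fraction field $\mathcal K$ of $R_{\mathbb R}$.

## 3. A degree whose values are posets

Order $\mathcal P$ first by height, and break ties lexicographically by the multiplicities of the indecomposable factors. This linear order is compatible with multiplication. Call a nonzero element of $R$ positive if the greatest member of $\mathcal P$ appearing in it has a positive coefficient. Then $R$ is a linearly ordered ring, every poset is at least $1$, and
$$0\le X\le Y\quad\Longrightarrow\quad h(X)\le h(Y). \tag{3}$$

Give the variable $z_{E,P}$ the *weight* $P$. The weight of a monomial is the sum of the weights of its variables, counted with multiplicity. It is an element of $R_+$. For nonzero $X\in R_{\mathbb R}$, let $\deg X\in R_+$ be the greatest weight of a monomial of $X$. Thus $\deg X=0$ exactly when $X$ is a real constant.

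**Lemma 3.1.** *Let $X,X'\in R_{\mathbb R}$ be nonzero, and let $Y\in R_+$.*

*(a) We have $\deg(XX')=\deg X+\deg X'$ and $\deg(X^Y)=Y\deg X$. If $\deg X\ne\deg X'$, then $\deg(X\pm X')=\max\{\deg X,\deg X'\}$.*

*(b) The number $h(\deg X)$ is the greatest height of a $P$ such that some $z_{E,P}$ occurs in $X$, or $-\infty$ if there is none. In particular, $h(\deg X)<h(X)$.*

*(c) If $h(X-X')\le\max\{h(\deg X),h(\deg X')\}$, then $\deg X=\deg X'$.*

*(d) If $nX+\deg X=nX'+\deg X'$ for a positive integer $n$, then $X=X'$.*

*Proof.* (a) The assertions about products and sums hold for any grading of a domain by an ordered monoid. The map $\psi_Q$ sends distinct monomials to distinct monomials and multiplies weights by $Q$. Hence $\deg\psi_Q(X)=Q\deg X$, which gives the formula for powers.

(b) The height of the weight of a monomial is the greatest $h(P)$ among its variables. Apply (3) and then Proposition 2.2.

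(c) If the degrees differed, then (a), (b) and (3) would give
$$h(X-X')>h(\deg(X-X'))=\max\{h(\deg X),h(\deg X')\}.$$

(d) Since $n(X-X')=\deg X'-\deg X$, the hypothesis of (c) holds. So the degrees are equal, and then $X=X'$. ∎

Part (d) is the analogue of the injectivity lemma in Grätzer's first proof [10].

## 4. A derivation that brings exponents down

We want an evaluation $\varepsilon$ and a derivation $\Delta$ such that $\varepsilon(X^Q)=\varepsilon(X)$ and $\Delta(X^Q)=Q\,\Delta X$ for connected $Q$. The obvious choice is to evaluate and differentiate at a point where $z_{E,P}$ does not depend on $P$. But a nonzero polynomial such as $z_{E,P}-z_{E,P'}$ vanishes at every such point. We avoid this degeneracy by a rescaled limit.

**Proposition 4.1.** *Let $A,B\in R\setminus\mathbb Z$. There is an $\mathbb R$-subalgebra $\mathcal O\subseteq\mathcal K$ that contains $A$ and $B$ and is closed under every $\psi_Q$, together with an $\mathbb R$-algebra homomorphism $\varepsilon:\mathcal O\to\mathbb R$ and an $\mathbb R$-linear map $\Delta:\mathcal O\to R_{\mathbb R}$, such that:*

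- *(D1) $\Delta(XY)=\varepsilon(X)\,\Delta Y+\varepsilon(Y)\,\Delta X$.*
- *(D2) $\varepsilon(\psi_QX)=\varepsilon(X)$ and $\Delta(\psi_QX)=Q\,\Delta X$ for all $Q\in\mathcal P$.*
- *(D3) If $\varepsilon(X)\neq0$, then $1/X\in\mathcal O$.*
- *(D4) For every integer $k\geq 0$, if the rational function $X\in\mathcal O$ depends only on variables $z_{E,P}$ with $h(P)<k$, then $h(\Delta X)<k$.*
- *(D5) At least one of $\varepsilon(A),\varepsilon(B)$ is transcendental, and at least one of $\Delta A,\Delta B$ is nonzero.*

*Proof.* **Step 1: an embedding into power series.** By (H) and countability, there is an injective monoid homomorphism $\lambda:\mathcal P\to(\mathbb R,+)$. Let
$$S=\mathbb R[\,y_{E,k}:E\in\mathcal E,\ k\ge0\,],$$
and let $\delta$ be the derivation of $S$ with $\delta y_{E,k}=y_{E,k+1}$. The operators $\sigma_Q=\exp(\lambda(Q)q\delta)$ are ring automorphisms of $S[[q]]$. They satisfy $\sigma_P\sigma_Q=\sigma_{PQ}$, and they do not change the lowest term of a series.

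Define an $\mathbb R$-algebra homomorphism $\iota_0:R_{\mathbb R}\to S[[q]]$ by
$$\iota_0(z_{E,P})=\sigma_P(y_{E,0})=\sum_{k\ge0}\frac{\lambda(P)^k}{k!}\,y_{E,k}\,q^k .$$
Then $\iota_0\psi_Q=\sigma_Q\iota_0$.

The map $\iota_0$ is injective. Indeed, suppose the variables of $X\ne0$ have their second indices among the distinct posets $P_1,\dots,P_m$. In $\iota_0(X)$, first set $y_{E,k}=0$ for all $k\ge m$, and then set $q=1$. The result is obtained from $X$ by a linear substitution whose matrix, for each $E$, is $(\lambda(P_i)^k/k!)_{1\le i\le m,\ 0\le k<m}$. This matrix is invertible by Vandermonde's formula, so the result is nonzero.

**Step 2: rescaling.** Write $X_{(j)}$ for the homogeneous part of $X$ of ordinary degree $j$ in the variables $z_{E,P}$. Every coefficient of $\iota_0(X_{(j)})$ is homogeneous of degree $j$ in the $y_{E,k}$. Put
$$r=\min\Bigl\{\tfrac1j\operatorname{ord}_q\iota_0(X_{(j)}) \;:\; X\in\{A,B\},\ j\ge1,\ X_{(j)}\ne0\Bigr\}.$$
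This is a rational number; let $N$ be a denominator for it. Define a homomorphism $\iota:R_{\mathbb R}\to S((q^{1/N}))$ by $\iota(z_{E,P})=q^{-r}\iota_0(z_{E,P})$. Thus
$$\iota(X)=\sum_j q^{-rj}\iota_0(X_{(j)}).$$

Summands with different $j$ cannot cancel, by homogeneity. Hence $\iota$ is injective. By the choice of $r$, neither $\iota(A)$ nor $\iota(B)$ contains a negative power of $q$, and in at least one of them the coefficient of $q^0$ is a nonconstant polynomial $f\in S$.

The operators $\sigma_Q$ act on $S((q^{1/N}))$ by the same formula, and $\iota\psi_Q=\sigma_Q\iota$. Therefore
$$\iota(\psi_QX)\ \text{and}\ \iota(X)\ \text{have the same lowest term.} \tag{4}$$

**Step 3: the maps.** Put $\nu(X)=\operatorname{ord}_q\iota(X)$, with $\nu(0)=+\infty$. Fix $E_0\in\mathcal E$ such that some $z_{E_0,P}$ occurs in $A$, and write $\partial_P=\partial/\partial z_{E_0,P}$. Let $\mu$ be the least of the numbers $\nu(\partial_PA)$ and $\nu(\partial_PB)$, for $P\in\mathcal P$. It is finite because $\iota$ is injective. Let $g\in S$ be a nonzero coefficient of $q^\mu$ in one of the corresponding series.

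Choose real values for the $y_{E,k}$ at which $g$ is nonzero and $f$ is transcendental. This is possible: in the finitely many variables involved, there is an open ball on which $g$ has no zero, and $f$ maps this ball onto a nondegenerate interval. Write $[X]_j$ for the coefficient of $q^j$ in $\iota(X)$, evaluated at the chosen point. Define
$$\mathcal O_0=\{X\in R_{\mathbb R}:\nu(X)\ge0\text{ and }\nu(\partial_PX)\ge\mu\text{ for all }P\},$$
and for $X\in\mathcal O_0$ put
$$\varepsilon(X)=[X]_0,\qquad \Delta X=\sum_{P\in\mathcal P}[\partial_PX]_\mu\,P .$$

The Leibniz rule shows that $\mathcal O_0$ is a subalgebra and that (D1) holds on it. The map $\varepsilon$ is a homomorphism because $\nu\ge0$ on $\mathcal O_0$. By construction, $A,B\in\mathcal O_0$ and (D5) holds.

We have $\partial_{PQ}\psi_QX=\psi_Q\partial_PX$, and $\partial_{P'}\psi_QX=0$ when $Q$ does not divide $P'$. Together with (4), this shows that $\mathcal O_0$ is closed under $\psi_Q$ and that (D2) holds on it.

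Finally, let
$$\mathcal O=\{X_1/X_2: X_1,X_2\in\mathcal O_0,\ \varepsilon(X_2)\ne0\},$$
and extend $\varepsilon$ and $\Delta$ by the quotient rules. Then $\mathcal O$ is closed under every $\psi_Q$, properties (D1) and (D2) persist, and (D3) holds. The coefficient of $P$ in $\Delta(X_1/X_2)$ is
$$\frac{[X_2\,\partial_PX_1-X_1\,\partial_PX_2]_\mu}{\varepsilon(X_2)^2}.$$
It vanishes if $X_1/X_2$ does not depend on $z_{E_0,P}$. This proves (D4). ∎

## 5. Proof of Theorem 1

### 5.1. Reductions

Call a term *proper* if $x$ occurs in both the base and the exponent of each of its powers. A subterm of $t$ without $x$ contains no powers and denotes a positive integer. Replacing powers with such exponents by repeated products, we may assume that $t$ is proper.

Define the *depth* of a proper term by
$$\operatorname{dp}(1)=\operatorname{dp}(x)=0,\qquad \operatorname{dp}(u+v)=\operatorname{dp}(uv)=\max\{\operatorname{dp}u,\operatorname{dp}v\},$$
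$$\operatorname{dp}(u^v)=\max\{\operatorname{dp}u,\,1+\operatorname{dp}v\}.$$
Terms of depth $0$ denote polynomials in $\mathbb N[x]$, where $\mathbb N=\{0,1,2,\dots\}$. The depth of a nonempty finite set of terms is the greatest depth of a member.

Suppose that $t(A)=t(B)$. If $A$ is an antichain, then so is $t(A)$. Since every base contains $x$, induction shows that $B$ embeds in $t(B)$. So $B$ is also an antichain. Induction likewise shows that $t$ is strictly increasing on the positive integers, and therefore $A=B$. By symmetry, we may now assume that $A$ and $B$ both have positive height.

A nonconstant polynomial in $\mathbb N[x]$ is strictly increasing on the positive elements of the ordered ring $R$. This settles the case of depth $0$, so assume that $\operatorname{dp}t\ge1$.

Put
$$\hat A=\deg A,\qquad \hat B=\deg B,\qquad H=\max\{h(\hat A),h(\hat B)\}.$$
Both $\hat A$ and $\hat B$ are nonempty posets, so $H\ge0$. Take $\mathcal O,\varepsilon,\Delta$ from Proposition 4.1, and put
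$$a=\varepsilon(A),\qquad b=\varepsilon(B),\qquad \alpha=\Delta A,\qquad\beta=\Delta B.$$
Lemma 3.1(b) and (D4) give
$$h(\alpha)\le H,\qquad h(\beta)\le H. \tag{5}$$

### 5.2. Differentiating terms

For a proper term $s$, define a finite set $s^*$ of proper terms by
$$1^*=\varnothing,\qquad x^*=\{1\},\qquad (u+v)^*=(uv)^*=u^*\cup v^*,\qquad (u^v)^*=\{v\cdot d:d\in u^*\}.$$
For a set $T$ of proper terms, put $T^*=\bigcup_{s\in T}s^*$. By induction, if $s$ contains $x$, then $s^*$ is nonempty and has depth $\max\{\operatorname{dp}s-1,0\}$. Consequently,
$$\operatorname{dp}T\ge1\quad\Longrightarrow\quad T^*\neq\varnothing\ \text{ and }\ \operatorname{dp}T^*=\operatorname{dp}T-1. \tag{6}$$

Let $\Lambda_a=\{g(a):0\ne g\in\mathbb N[x]\}$, and define $\Lambda_b$ similarly. These sets are closed under addition and multiplication.

**Lemma 5.1.** *Let $s$ be a proper term. Then $s(A)\in\mathcal O$, and $\varepsilon(s(A))=g(a)$ for some nonzero $g\in\mathbb N[x]$, which is nonconstant if $s$ contains $x$. Moreover,*
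$$\Delta(s(A))=\alpha\sum_{d\in s^*}c_d\,d(A)\qquad\text{with all }c_d\in\Lambda_a .$$
*The same holds with $B,b,\beta$ in place of $A,a,\alpha$.*

*Proof.* We use induction on $s$. The cases $1$ and $x$ are immediate, and sums and products follow from linearity and (D1). Let $s=u^v$, and write $v(A)=Q_1+\dots+Q_m$ with each $Q_i$ connected. Then $s(A)=\prod_i\psi_{Q_i}(u(A))\in\mathcal O$. By (D1) and (D2),
$$\varepsilon(s(A))=\varepsilon(u(A))^m,\qquad \Delta(s(A))=\varepsilon(u(A))^{m-1}\,v(A)\,\Delta(u(A)).$$
The induction hypothesis for $u$ completes the proof. ∎

Applying $\varepsilon$ to $t(A)=t(B)$ gives $g_1(a)=g_2(b)$ for nonconstant integer polynomials $g_1,g_2$. By (D5), it follows that both $a$ and $b$ are transcendental. Hence
$$0\notin\Lambda_a\cup\Lambda_b .$$

Let $T$ be a nonempty finite set of proper terms. A *$T$-sum at $A$* is an element
$$U=\sum_{s\in T}c_s\,s(A)\qquad\text{with all }c_s\in\Lambda_a.$$
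Define $T$-sums at $B$ in the same way, using $\Lambda_b$. Lemma 5.1 has two consequences, which also hold at $B$.

- We have $\varepsilon(U)\in\Lambda_a$, so $U$ is a unit of $\mathcal O$.
- If $\operatorname{dp}T\ge1$, then $\Delta U=\alpha U^*$ for some $T^*$-sum $U^*$ at $A$.

### 5.3. Descent to depth one

**Lemma 5.2.** *There are a set $T$ of depth $1$, a $T$-sum $U$ at $A$, a $T$-sum $V$ at $B$, and nonzero $\gamma,\gamma'\in R_{\mathbb R}$ of height at most $H$, such that*
$$h(\gamma U-\gamma'V)<H. \tag{7}$$

*Proof.* If $\operatorname{dp}t=1$, take $T=\{t\}$, $U=t(A)$, $V=t(B)$ and $\gamma=\gamma'=1$.

Suppose that $\operatorname{dp}t\ge2$. Applying $\Delta$ to $t(A)=t(B)$ gives
$$\alpha U_1=\beta V_1,$$
where $U_1$ and $V_1$ are $t^*$-sums at $A$ and $B$. They are units of $\mathcal O$, so (D5) shows that both $\alpha$ and $\beta$ are nonzero. Furthermore,
$$\rho:=\beta/\alpha=U_1/V_1$$
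belongs to $\mathcal O$ and satisfies $\varepsilon(\rho)\ne0$.

Call $T$ *balanced* if there are $T$-sums $U$ at $A$ and $V$ at $B$, and a real number $\kappa\ne0$, such that
$$W:=\alpha U-\kappa\beta V\quad\text{has height less than }H.$$
The set $t^*$ is balanced, with $W=0$. We claim that if $T$ is balanced and $\operatorname{dp}T\ge1$, then $T^*$ is balanced.

Dividing by $\alpha$ gives
$$U-\kappa\rho V=W/\alpha,$$
so $W/\alpha\in\mathcal O$. The elements $\alpha,\beta,W$ have height at most $H$. By Proposition 2.2, they involve only variables $z_{E,P}$ with $h(P)<H$. By (D4), both $\Delta\rho$ and $\Delta(W/\alpha)$ therefore have height less than $H$. Applying $\Delta$ to the last equation yields
$$\alpha U^*-\kappa\,\varepsilon(\rho)\,\beta V^*=\Delta(W/\alpha)+\kappa\,\varepsilon(V)\,\Delta\rho .$$
The right side has height less than $H$, and $\kappa\,\varepsilon(\rho)\neq0$. This proves the claim.

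By (6), some balanced set has depth $1$. Take $\gamma=\alpha$ and $\gamma'=\kappa\beta$, and use (5). ∎

### 5.4. Degrees at depth one

**Lemma 5.3.** *Let $T$ have depth $1$. There is a nonconstant $p\in\mathbb N[x]$ such that*
$$\deg U=p(A)\hat A,\qquad \deg V=p(B)\hat B$$
*for all $T$-sums $U$ at $A$ and $V$ at $B$.*

*Proof.* Let $\mathcal S$ be the set of nonempty finite sums $\sum_Y c_YA^Y$, with distinct $Y\in R_+$ and all $c_Y\in\Lambda_a$. It contains $1$ and $A$. It is closed under addition, multiplication, multiplication by $\Lambda_a$, and every $\psi_Q$. Hence it contains $s(A)$ for every proper term $s$.

The degrees $\deg A^Y=Y\hat A$ are distinct for distinct $Y$, and $0\notin\Lambda_a$. So an element of $\mathcal S$ is nonzero and has degree $(\max Y)\hat A$. Since $\Lambda_a$ is closed under addition, it follows that
$$\deg(X+X')=\max\{\deg X,\deg X'\}\qquad(X,X'\in\mathcal S). \tag{8}$$

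Order $\mathbb Z[x]$ by the sign of the leading coefficient. Since $h(A)>0$, evaluation at $A$ is an order-preserving map $\mathbb Z[x]\to R$. For proper terms of depth at most $1$, define polynomials in $\mathbb N[x]$ by
$$p_1=0,\qquad p_x=1,\qquad p_{u+v}=\max\{p_u,p_v\},\qquad p_{uv}=p_u+p_v,\qquad p_{u^v}=v\,p_u .$$
In the last formula, $v$ has depth $0$ and contains $x$, so it is a nonconstant polynomial.

By induction, $p_s\ne0$ if $s$ contains $x$, and $p_s$ is nonconstant if $\operatorname{dp}s=1$. Lemma 3.1(a) and (8) give $\deg s(A)=p_s(A)\hat A$. Thus $p=\max_{s\in T}p_s$ works at $A$. It depends only on $T$, so it also works at $B$. ∎

### 5.5. Conclusion

Take $T,U,V,\gamma,\gamma'$ from Lemma 5.2 and $p$ from Lemma 5.3. Then
$$\deg(\gamma U)=\deg\gamma+p(A)\hat A\ \ge\hat A,\qquad \deg(\gamma'V)=\deg\gamma'+p(B)\hat B\ \ge\hat B.$$
At least one of these two degrees has height at least $H$. By (7) and Lemma 3.1(c), they are equal. Lemma 3.1(b) shows that $\deg\gamma$ and $\deg\gamma'$ have height less than $H$. Therefore
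$$h\bigl(p(A)\hat A-p(B)\hat B\bigr)<H. \tag{9}$$

Let $n\ge1$ be the ordinary degree of $p$. Then
$$\deg\bigl(p(A)\hat A\bigr)=n\hat A+\deg\hat A,\qquad \deg\bigl(p(B)\hat B\bigr)=n\hat B+\deg\hat B.$$
Again at least one of these has height at least $H$. By (9) and Lemma 3.1(c), they are equal. Lemma 3.1(d) now gives $\hat A=\hat B$.

In particular $h(\hat A)=H$, and (9) becomes
$$h\bigl(p(A)-p(B)\bigr)+H<H.$$
This forces $p(A)=p(B)$. Since $p$ is strictly increasing on the positive elements of $R$, we obtain $A=B$. This proves Theorem 1. ∎

## 6. Factorization, refinement and two examples

*Proof of Theorem 2.* Call a nonconstant $G\in R$ *reduced* if the second indices of the variables occurring in $G$ have greatest common divisor $1$ in $\mathcal P$. By (H) and Proposition 2.2, every nonconstant element of $R$ is uniquely of the form $\psi_Q(G)$ with $Q\in\mathcal P$ and $G$ reduced. An injective renaming of variables preserves and reflects irreducibility.

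Let $\Pi$ contain one member of each pair $\pm\pi$ of reduced irreducible polynomials. Up to sign, the nonconstant irreducibles of $R$ are then exactly the elements $\pi^Q$, for $\pi\in\Pi$ and $Q\in\mathcal P$, each listed once. The polynomial ring $R$ has unique factorization. Collecting the factors with the same $\pi$ by (2) proves (a).

By (2),
$$A^C=n(A)^{c(C)}\prod_\pi\pi^{\,e_\pi(A)C}.$$
So (b) follows from the uniqueness in (a).

For (c), the equations (1) clearly imply $A^C=B^D$. Conversely, suppose that $A^C=B^D$. Write $C=YZ$ and $D=XZ$, with $X$ and $Y$ coprime in $\mathcal P$. By (b) and cancellation in $R$, we have $n(A)=n(B)$ and
$$e_\pi(A)\,Y=e_\pi(B)\,X\qquad(\pi\in\Pi).$$
Coprimality shows that $X$ divides every component of $e_\pi(A)$. Hence $e_\pi(A)=W_\pi X$ and $e_\pi(B)=W_\pi Y$ for some $W_\pi\in R_+$. Take $F=n(A)\prod_\pi\pi^{W_\pi}$. ∎

**Example 6.1 (refinement fails for connected posets).** Let $K$ be the four-element crown, with minimal elements $a_1,a_2$, each below both maximal elements $b_1,b_2$. Let $L$ be obtained from $K$ by adding an element $a_0$ whose only upper cover is $a_1$.

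The four automorphisms of $K$ are isolated points of $K^K$. Indeed, a map above the identity fixes $b_1$ and $b_2$, so it sends $a_i$ to a common lower bound of them that lies above $a_i$. It is therefore the identity. The dual argument applies below the identity, and composition handles the other automorphisms.

Every other member of $K^K$ has a connected image with at most three elements. That image has a least or a greatest element, so the map is comparable to a constant map. Hence
$$K^K=A+4$$
with $A$ connected.

Now let $f\in K^L$. If $f|_K$ is an automorphism, then $f(a_0)=f(a_1)$, and $f$ is isolated. There are four such maps. Otherwise $f\le f|_K\circ r$, where $r:L\to K$ is the retraction sending $a_0$ to $a_1$. The maps $g\circ r$ with $g\in A$ form a connected set. Hence
$$K^L=B+4$$
with $B$ connected. A direct count gives $|A|=32$ and $|B|=44$.

Since $K$ and $L$ are connected,
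$$A^L+4=(K^K)^L=(K^L)^K=B^K+4.$$
Thus $A^L\cong B^K$, and all four posets are connected.

Suppose this isomorphism had a refinement (1) by posets. The numbers $|L|=5$ and $|K|=4$ are coprime, so $Z=1$ and $X=K$. Then $F^K=A=(K-4)^K$. Since $\psi_K$ is injective, $F=K-4$, which is not a poset.

**Example 6.2 (the condition on bases).** In Theorem 1 it is not enough to assume that $x$ occurs somewhere outside all exponents. Let
$$t(x)=2^x\bigl(x+2^{x^x}+m\bigr),\qquad m=2^{100}-2^{64}-4.$$
With $K$ as above, take $A=2K$ and $B=K+2$. Since $c(K^K)=5$, we have
$$c(A)=2,\qquad c(B)=3,\qquad c(A^A)=10^2=100,\qquad c(B^B)=7\cdot3^2=63.$$
Hence
$$t(A)=4\,(2K+2^{100}+m)=8\,(K+2+2^{63}+m)=t(B),$$
although $A\not\cong B$.

## 7. Proof of Theorem 3

An identity of posets holds for antichains, and hence for the positive integers.

For the converse we adapt Wilkie's normal forms [17]. Irreducible factors of a base may be virtual posets, which causes no difficulty in $R$. The point is to arrange that all exponents remain actual posets.

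Let $\Omega=(0,\infty)^n$, where $n\ge1$. We use two known theorems.

**(Mac)** (Macintyre [14].) *Two terms in $1$, sum, product and power that agree on the positive integers also agree on the positive reals.*

**(Ax)** (Ax [2, Theorem 3].) *If real-analytic functions $g_1,\dots,g_k$ on $\Omega$ are linearly independent over $\mathbb Q$ modulo constants, then*
$$\operatorname{trdeg}_{\mathbb R}\mathbb R(g_1,\dots,g_k,\exp g_1,\dots,\exp g_k)\ \ge\ k+\operatorname{rank}(\partial g_i/\partial x_j).$$

Fix posets $A_1,\dots,A_n$. Let $W_N=\mathbb Z[x_1,\dots,x_n,\tau_1,\dots,\tau_N]$ be a polynomial ring. A *tower* of length $N$ consists of distinct pairs $(p_1,m_1),\dots,(p_N,m_N)$ and ring homomorphisms
$$\varphi:W_N\to\{\text{real-analytic functions on }\Omega\},\qquad \chi:W_N\to R,$$
subject to the following conditions.

1. $\varphi(x_j)$ is the $j$th coordinate function, and $\chi(x_j)=A_j$.
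2. $p_i$ is an irreducible element of $W_{i-1}$, possibly a prime number. It is not one of the $\tau_j$, and $\varphi(p_i)>0$ on $\Omega$.
3. $m_i\ne1$ is a monomial of $W_{i-1}$, and $\chi(m_i)$ is a poset.
4. $\varphi(\tau_i)=\varphi(p_i)^{\varphi(m_i)}$ and $\chi(\tau_i)=\chi(p_i)^{\chi(m_i)}$.

Monomials here have coefficient $1$. Call a monomial $m$ *good* if $\chi(m)$ is a poset. Products of good monomials are good. Any new pair satisfying conditions 2 and 3 can be appended to a tower, with condition 4 defining the extended maps.

**Lemma 7.1.** *For every term $s$, every tower has an extension in whose ring there is a nonempty sum $w_s$ of good monomials such that $\varphi(w_s)$ is the function defined by $s$ and $\chi(w_s)=s(A_1,\dots,A_n)$.*

*Proof.* We use induction on $s$. Only the case $s=u^v$ needs an argument. Extend the tower so that $w_u$ and $w_v$ exist. It suffices to find, for each good monomial $m$, a nonempty sum $w$ of good monomials in some extension such that
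$$\varphi(w)=\varphi(w_u)^{\varphi(m)},\qquad \chi(w)=\chi(w_u)^{\chi(m)}. \tag{10}$$
Indeed, by (2), the product of these elements over the summands $m$ of $w_v$ then serves as $w_s$.

If $m=1$, take $w=w_u$. Otherwise factor $w_u$ into irreducibles. Since $\varphi(w_u)>0$ and $\Omega$ is connected, we may choose the signs so that every factor $p$ satisfies $\varphi(p)>0$.

To a factor $p$ that is not one of the $\tau_j$, associate the pair $(p,m)$. To a factor $p=\tau_j$, associate the pair $(p_j,m_jm)$. Append each of these pairs to the tower if it is not already present, and let $\tau(p)$ be its variable. In both cases, (2) and the laws of real exponentiation give
$$\varphi(\tau(p))=\varphi(p)^{\varphi(m)},\qquad \chi(\tau(p))=\chi(p)^{\chi(m)}.$$
Let $w$ be the product of the $\tau(p)$ over all factors, with multiplicity. It satisfies (10). It is a good monomial, because $\chi(w_u)$ and $\chi(m)$ are posets. ∎

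**Lemma 7.2.** *In every tower, the functions $\varphi(x_1),\dots,\varphi(x_n),\varphi(\tau_1),\dots,\varphi(\tau_N)$ are algebraically independent over $\mathbb R$. In particular, $\varphi$ is injective.*

*Proof.* We use induction on $N$, the case $N=0$ being clear. By the induction hypothesis, we may identify $W_{N-1}$ with its image under $\varphi$. We also write $\tau_N$ for $\varphi(\tau_N)$.

Let $\Sigma$ be the set of nonconstant polynomials among $x_1,\dots,x_n,p_1,\dots,p_N$. For $k\in\{N-1,N\}$, consider the list of functions
$$\mathcal L_k:\qquad \log p\quad(p\in\Sigma),\qquad\quad \log\tau_i=m_i\log p_i\quad(i\le k).$$
Its Jacobian matrix has rank $n$, because the list contains every $\log x_j$. The field generated over $\mathbb R$ by $\mathcal L_k$ and its exponentials is also generated by the $n+k+|\Sigma|$ functions
$$x_1,\dots,x_n,\qquad\tau_1,\dots,\tau_k,\qquad \log p\quad(p\in\Sigma). \tag{11}$$
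By (Ax), if $\mathcal L_k$ is linearly independent over $\mathbb Q$ modulo constants, then the functions (11) are algebraically independent.

The exponentials of the members of $\mathcal L_{N-1}$ are distinct nonconstant irreducibles of $W_{N-1}$. They are all positive on $\Omega$, so no two are associates. By unique factorization, they are multiplicatively independent modulo constants. Hence the functions (11) are algebraically independent for $k=N-1$.

Now suppose that
$$\sum_{p\in\Sigma}r_p\log p+\sum_{i\le N}r'_i\,m_i\log p_i$$
is constant, where all $r_p$ and $r'_i$ are rational. Each $m_i$ lies in $W_{N-1}$, so the independence just proved lets us compare coefficients. We obtain
$$r_p+\sum_{i:\ p_i=p}r'_i\,m_i=0\quad(p\in\Sigma),\qquad\quad \sum_{i:\ p_i\in\mathbb Z}r'_i(\log p_i)\,m_i\in\mathbb R .$$
The pairs $(p_i,m_i)$ are distinct, no $m_i$ equals $1$, and the logarithms of the prime numbers are linearly independent over $\mathbb Q$. So all $r_p$ and $r'_i$ vanish.

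Thus $\mathcal L_N$ is linearly independent modulo constants, and the functions (11) are algebraically independent for $k=N$. ∎

Let $s=t$ be an identity of the positive integers in the variables $x_1,\dots,x_n$. By Lemma 7.1, there is a tower in which both $w_s$ and $w_t$ exist. By (Mac), $\varphi(w_s)=\varphi(w_t)$, so $w_s=w_t$ by Lemma 7.2. Applying $\chi$ gives
$$s(A_1,\dots,A_n)\cong t(A_1,\dots,A_n).$$
The posets $A_j$ were arbitrary, so Theorem 3 follows. ∎
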